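\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pen}{\mathcal{L}}
\newcommand{\res}{\mathcal{R}^{(n)}_{\Theta,\pen}(P)}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Finite-sample risk bounds for penalized likelihood without discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brinda and Klusowski bounded the risk of a penalized maximum likelihood estimator (MLE) over a countable model by the index of resolvability plus a correction involving a Kraft sum. We extend their inequality to countable unions of exponential and linear families, with arbitrary penalties and no regularity conditions. An entire $d$-dimensional family multiplies its Kraft term by only $C^d$, at the price of the $O(d)$ largest log-likelihood ratios at the estimate. This gives risk of order $d/n$ in every linear family, and of order $d\log(N/d)/n$ in every exponential family on $N$ letters. The second bound is sharp for $d\ge3$. We also determine when the ordinary MLE has squared Hellinger risk $O(1/n)$ uniformly over $d$-parameter exponential families: it does for $d\le2$, while in one fixed three-parameter family it is not even uniformly consistent. Nevertheless, every exponential family has minimax risk $O(d/n)$, with a universal constant and no logarithmic factor.
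\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo-part} coding treats estimation as compression: one pays to name a distribution, pays again to describe the data with it, and selects the cheapest total. The same trade-off governs statistical risk \cite{barron1991,li1999}. Let $X_1,\dots,X_n$ be iid from $P$, and let the \emph{penalized MLE} $\hth$ maximize $\sum_i\log p_\theta(X_i)-\pen(\theta)$ over $\Theta$. The \emph{index of resolvability} is
\[
\res:=\inf_{\theta\in\Theta}\Big\{D(P\|P_\theta)+\frac{\pen(\theta)}{n}\Big\}.
\]
Loss is measured through the affinity $A(P,Q):=\int\sqrt{pq}$, either by the Bhattacharyya divergence $D_B:=2\log(1/A)$ or by the squared Hellinger distance $D_H:=2(1-A)\le D_B$.

The classical bound requires a large penalty. Brinda and Klusowski \cite[Thm II.1]{brinda2018} removed that requirement. For countable $\Theta$, any $\pen$, and any \emph{pseudo-penalty} $L:\Theta\to\R$, they proved
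\begin{equation}\label{eq:bk}
\E D_B(P,P_{\hth})\le\res+\frac{2\log\sum_{\theta}e^{-\frac12[\pen(\theta)+L(\theta)]}+\E L(\hth)}{n}.
\end{equation}
Taking $L$ proportional to $D_B$, they obtained bounds of order $1/n$ in parametric models, where coding arguments give $(\log n)/n$.

Two limitations remain. The sum in \eqref{eq:bk} charges for every point, so a continuous model must be replaced by a grid. Also, the constants depend on how fast the affinity decays along the grid. For an exponential family, \cite{brinda2018} obtains that decay from a uniform lower bound on the covariance of the sufficient statistic.

Several approaches handle continuous models. Zhang \cite{zhang2006} and Barron et al.\ \cite{barron2008} use covers. Gr\"unwald and Mehta \cite{grunwald2019} replace the sum by a Shtarkov integral, which then has to be evaluated. Two-part codes for regular families give order $(d\log n)/n$ \cite{miyamoto2023}. Order $d/n$ follows from local bracketing conditions \cite{wong1995} or local quadratic approximation \cite{spokoiny2012}, with constants that depend on the family.

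Fewer results are free of regularity conditions. The $\rho$-estimators of Baraud, Birg\'e and Sart \cite{baraud2017,baraud2018} have Hellinger risk of order $d\log(en/d)/n$ in every exponential family, which is the best assumption-free bound known to us. Compton et al.\ \cite{compton2026} removed the logarithm for mixtures of $d$ known densities, using a tournament of tests. Agrawal \cite{agrawal2020} bounded the likelihood ratio statistic of the full multinomial model without a factor $\log n$. Chardon, Pathak and Zhivotovskiy \cite{chardon2026} showed that this statistic has worst-case order $d\log(en/d)$ in logistic regression with $d\ge3$.

Our main result, Theorem~\ref{thm:main}, contains \eqref{eq:bk} and allows each point of $\Theta$ to be replaced by an arbitrary subset of an exponential or linear family. The idea is to let the pseudo-penalty see a few of the data. Once the $O(d)$ largest terms of the log-likelihood ratio are set aside, the remainder behaves as though the family had only $C^d$ members, whatever the sample size.

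One would like to drop the terms that were set aside, and conclude that maximum likelihood has risk $Cd/n$ in every exponential family. This is false. The MLE is known to be suboptimal on some large nonparametric classes \cite{birge1993}. We show that three natural parameters already suffice for it to fail, and that two do not.

Section~\ref{sec:flat} proves the main inequality and bounds its new term in three settings. Section~\ref{sec:mle} treats the ordinary MLE and the minimax risk in exponential families. Section~\ref{sec:adaptive} concerns adaptive modeling.

Theorems and Lemmas are proved either where they are stated or in the Appendix. Corollaries follow by the substitutions indicated. Densities are taken with respect to a common $\sigma$-finite measure, and $X$ denotes a fresh draw from $P$. Estimators are assumed to exist and be measurable, and the right side of each risk bound is assumed to be well defined. The letters $C$ and $c$ denote positive universal constants that may change from line to line. We have not tried to optimize them.

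\section{Unions of flat models}\label{sec:flat}

Call a model \emph{flat of dimension $d$} if its densities all have the form
\[
p_\theta=r\,e^{\theta'\phi-\psi(\theta)}\quad\text{(exponential)}\qquad\text{or all have the form}\qquad p_\theta=r+\theta'\phi\quad\text{(linear)}.
\]
Here $r$ and the $\R^d$-valued function $\phi$ are measurable, and $\theta$ ranges over any set on which the formula gives a density. Grids, curved subfamilies and sparsity constraints are all allowed. A single density is flat of dimension $0$.

For a function $\rho\ge0$, define its \emph{overfit on $k$ observations} by
\[
\Omega_k(\rho):=\max_{I\subseteq\{1,\dots,n\},\ |I|\le k}\ \sum_{i\in I}\log\rho(X_i)\ \ge0,
\]
and abbreviate $\Omega_k(\theta):=\Omega_k(p_\theta/p)$. The following lemma takes the place of Kraft's inequality. It fixes the constant $\kappa$ for the rest of the paper.

\begin{lemma}\label{lem:kraft}
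There is a universal positive integer $\kappa$ with the following property. Let $d\ge1$, let $V$ be a linear space of measurable functions with $\dim V\le3d$, and let $\mathcal Q$ be a class of functions $\rho\ge0$ with $\E\rho(X)\le1$. Suppose that either
\begin{enumerate}
\item[(i)] for some fixed set $S$, every $\rho\in\mathcal Q$ equals $\one_Se^u$ for some $u\in V$, or
\item[(ii)] $\rho^2-1\in V$ for every $\rho\in\mathcal Q$.
\end{enumerate}
Then for every $n$ and $\alpha\in(0,1]$ there is a random variable $U$ with $\E e^U\le(e/\alpha)^{\kappa d}$ such that, simultaneously for all $\rho\in\mathcal Q$,
\[
\sum_{i=1}^n\log\rho(X_i)\le U+\Omega_{\kappa d}(\rho)+\alpha n\,\E\big(\sqrt{\rho(X)}-1\big)^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\Theta$ be a countable disjoint union of flat models $\Theta_m$ of dimensions $d_m$. Let $\hth$ be the penalized MLE with penalty $\pen$, and let $\hat d$ be the dimension of the piece containing it. Let $\alpha\in(0,1)$ satisfy $2\kappa d_m\le\alpha n$ for all $m$. Then for every $P$ and every $L:\Theta\to\R$,
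\[
\E D_B(P,P_{\hth})\le\frac1{1-\alpha}\left[\res+\frac{2\log Z+\E L(\hth)+\E\,\Omega_{\kappa\hat d}(\hth)}{n}\right],
\]
where
\[
Z:=\sum_m(4e/\alpha)^{\kappa d_m}\sup_{\theta\in\Theta_m}e^{-\frac12[\pen(\theta)+L(\theta)]}.
\]
\end{theorem}

\begin{proof}
We may assume $\res<\infty$. Write $A_\theta:=A(P,P_\theta)$. Within one piece, the densities with $A_\theta=0$ vanish outside a common $P$-null set, by finite dimensionality. They are almost surely not selected, so we discard them.

As in \cite{li1999,brinda2018,grunwald2019}, consider $\rho_\theta:=\sqrt{p_\theta/p}\,/A_\theta$. It has mean one, and
\begin{equation}\label{eq:mid}
2\log\rho_\theta=\log(p_\theta/p)+D_B(P,P_\theta).
\end{equation}
H\"older's inequality gives $A_\theta\le[\E(p_\theta/p)^{1/4}]^{2/3}$. Hence $\E\sqrt{\rho_\theta}\ge A_\theta$, and
\[
\E(\sqrt{\rho_\theta}-1)^2\le2-2A_\theta\le D_B(P,P_\theta).
\]

On an exponential piece, the $\rho_\theta$ satisfy (i), with $S=\{r>0\}$ and $V$ spanned by $1$, $\one_S\log(r/p)$ and the coordinates of $\phi$. On a linear piece they satisfy (ii), with $V$ spanned by $1$, $r/p$ and the coordinates of $\phi/p$. Let $U_m$ be given by Lemma~\ref{lem:kraft} with $\alpha/4$ in place of $\alpha$. If $d_m=0$, put $U_m:=\sum_i\log\rho_\theta(X_i)$. In all cases $\E e^{U_m}\le(4e/\alpha)^{\kappa d_m}$.

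Let $\theta\in\Theta_m$ and $k=\kappa d_m\le\alpha n/2$. By \eqref{eq:mid}, $2\Omega_k(\rho_\theta)\le\Omega_k(\theta)+kD_B(P,P_\theta)$. Therefore
\[
nD_B(P,P_\theta)+\sum_i\log\frac{p_\theta(X_i)}{p(X_i)}\le2U_m+\Omega_k(\theta)+\alpha nD_B(P,P_\theta).
\]
Evaluate this at $\hth$, add and subtract $\pen(\hth)+L(\hth)$, and bound one nonnegative term by a sum:
\begin{align}
(1-\alpha)nD_B(P,P_{\hth})\le{}&\Big[\sum_i\log\frac{p(X_i)}{p_{\hth}(X_i)}+\pen(\hth)\Big]+L(\hth)+\Omega_{\kappa\hat d}(\hth)\nonumber\\
&+2\log\sum_me^{U_m}\sup_{\theta\in\Theta_m}e^{-\frac12[\pen(\theta)+L(\theta)]}.\label{eq:pointwise}
\end{align}
The estimator minimizes the bracket, so the bracket has expectation at most $n\res$. The last sum has expectation at most $Z$, and Jensen's inequality finishes the proof.
\end{proof}

If $\Theta$ is countable, take single points as pieces and let $\alpha\to0$. The overfit vanishes and we recover \eqref{eq:bk} exactly. The case $n=1$ covers data without iid structure. There is also a probabilistic version: by Markov's inequality, the last term of \eqref{eq:pointwise} exceeds $2\log Z+t$ with probability at most $e^{-t/2}$.

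For the rest of this section, $\Theta$ is a single flat model of dimension $d\ge1$, the penalty is any nonnegative function, $L=0$, and $n\ge8\kappa d$. For smaller $n$, the corollaries hold trivially with $D_H\le2$ in place of $D_B$.

\subsection{Bounded likelihood ratios}

If $p_\theta\le Bp$ with $B\ge1$, then $\Omega_k(\theta)\le k\log B$. Take $\alpha=1/2$.

\begin{corollary}\label{cor:bounded}
If $p_\theta\le Bp$ for all $\theta\in\Theta$, then
\[
\E D_B(P,P_{\hth})\le2\res+\frac{Cd\log(eB)}{n}.
\]
\end{corollary}

The hypothesis is one-sided. The densities may be arbitrarily small, and $\phi$ need not be bounded or well conditioned.

\subsection{Linear families}

In a linear family, the overfit can always be absorbed into the loss.

\begin{lemma}\label{lem:linear}
Any estimator $\hth$ in a linear family of dimension $d$ satisfies
\[
\E\,\Omega_k(\hth)\le\tfrac n4\E D_H(P,P_{\hth})+k\log64+d\log2+\log10 .
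\]
\end{lemma}

Take $\alpha=1/4$ in Theorem~\ref{thm:main} and use $D_H\le D_B$.

\begin{corollary}\label{cor:linear}
For every linear family and every $P$,
\[
\E D_B(P,P_{\hth})\le2\res+\frac{Cd}{n}.
\]
\end{corollary}

This includes mixtures of $d+1$ arbitrary known densities. The rate attained by tests in \cite{compton2026} is thus attained by maximum likelihood, under any constraints on the weights that the true weights satisfy.

\subsection{Finite alphabets}

\begin{lemma}\label{lem:alphabet}
On an alphabet of $N$ letters, any estimator $\hth$ in any model satisfies, for $k\ge1$,
\[
\E\,\Omega_k(\hth)\le\tfrac n4\E D_H(P,P_{\hth})+k\log(32+16N/k)+\tfrac54k .
\]
\end{lemma}

Again take $\alpha=1/4$.

\begin{corollary}\label{cor:alphabet}
For every exponential family on $N$ letters and every $P$,
\[
\E D_B(P,P_{\hth})\le2\res+\frac{Cd\log(e+N/d)}{n}.
\]
\end{corollary}

The bound applies to every log-linear model. It is uniform up to the boundary of the probability simplex and contains no $\log n$.

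\section{Maximum likelihood in exponential families}\label{sec:mle}

We now ask whether the overfit term is needed for the ordinary MLE. A maximizer may fail to exist, so we call $\hth$ an \emph{approximate MLE} if its log-likelihood is within $1$ of the supremum over $\Theta$. The bounds of Section~\ref{sec:flat} hold for such estimators too, because the bracket in \eqref{eq:pointwise} grows by at most $1$.

\subsection{Three or more parameters}

Fix positive integers $J,K,n$ and a real $b$ with
\[
1\le b\le\min\Big\{\frac{\log K}{60},\frac{n}{6J}\Big\}.
\]
The alphabet consists of a letter $0$ and $J$ blocks, each with letters $z,x_1,\dots,x_K,y_1,\dots,y_K$. Under $P$, each $z$ has probability $b/n$, and each $x_l$ and $y_l$ has probability $1/(nK)$. The letter $0$ receives the remainder, which is at least $1/2$.

Each block has its own parameters $(u,v,t)\in\R^3$. With $\omega_l:=2(u+vl-tl^2)$, define $\phi$ by
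\[
\theta'\phi(0)=0,\qquad\theta'\phi(z)=t,\qquad\theta'\phi(y_l)=\omega_l,\qquad\theta'\phi(x_l)=\omega_l/2+15bt,
\]
and let $p_\theta=p\,e^{\theta'\phi-\psi(\theta)}$ for $\theta\in\R^{3J}$. To the sufficient statistic, one $x_l$ looks like half an observation of $y_l$ together with $15b$ observations of $z$.

Call a block \emph{hit} if exactly one observation falls among its $x$ and $y$ letters, and that observation is an $x$. Since $n\ge6$, this has probability $(1-2/n)^{n-1}\ge e^{-5/2}>1/13$.

\begin{lemma}\label{lem:block}
If the log-likelihood of $\theta$ is within $2$ of the supremum, then $nD_H(P,P_\theta)$ is at least $b/25$ times the number of hit blocks.
\end{lemma}

\begin{proof}
For $f=\nu+\theta'\phi$, put $G(\nu,\theta):=\sum_if(X_i)-n\E(e^{f(X)}-1)$. This is at most $\sum_i\log(p_\theta/p)(X_i)$, with equality at $\nu=-\psi(\theta)$. Thus the given $\theta$, with $\nu=-\psi(\theta)$, is within $2$ of maximizing $G$.

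If $|\nu|>1/4$, the letter $0$ contributes at least $\frac n2(1-e^{-1/8})^2\ge n/150\ge Jb/25$ to $nD_H$, and we are done.

Suppose $|\nu|\le1/4$. With $\nu$ held fixed, $G$ separates over blocks, so each block's term is within $2$ of its own supremum. For a block that is hit at $x_k$ and has $n_z$ observations of $z$, that term is
\[
F=(n_z+15b)t+\frac{\omega_k}2-e^\nu\Big[be^t+\frac1K\sum_l\big(e^{\omega_l}+e^{\omega_l/2+15bt}\big)\Big].
\]
If $t\le1$, then
\[
F\le n_z+15b+\sup_\omega\{\omega/2-e^{\nu+\omega}/K\}\le n_z+15b+\tfrac12\log K .
\]
Compare this with the choice $t=2$ and $\omega_l=\log K-4(l-k)^2$. Since $e^{30b}\le\sqrt K$, the bracket is then at most $e^2b+2.4$, and
\[
F\ge2(n_z+15b)+\tfrac12\log K-9.5b-3.1 .
\]
The difference is at least $5.5b-3.1>2$. Hence $t>1$ in every hit block, and its letter $z$ contributes at least $b(e^{3/8}-1)^2\ge b/5$ to $nD_H$.
\end{proof}

\begin{theorem}\label{thm:sharp}
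Let $d\ge3$, $N\ge Cd$ and $n\ge2d$. There is an exponential family of dimension at most $d$ on at most $N$ letters, with unrestricted natural parameter, and a member $P$ for which every approximate MLE has
\[
\E D_H(P,P_{\hth})\ge c\min\Big\{1,\frac{d\log(N/d)}n\Big\}.
\]
\end{theorem}

\begin{proof}
Take $J=\lfloor d/3\rfloor$, $K=\lfloor N/d\rfloor$, and $b$ as large as permitted. Then $b\ge1$, and there are $1+J(2K+1)\le N$ letters. Lemma~\ref{lem:block} gives $\E D_H\ge Jb/(325n)$.
\end{proof}

Corollary~\ref{cor:alphabet} therefore has the exact worst-case order. The examples for different $n$ can also be placed inside a single model.

\begin{theorem}\label{thm:fixed}
There is an exponential family on a countable alphabet, with natural parameter space $\R^3$, in which every sequence of approximate MLEs satisfies
\[
\liminf_{n\to\infty}\ \sup_{\theta\in\R^3}\E_\theta D_H(P_\theta,P_{\hth})>0 .
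\]
\end{theorem}

\subsection{One or two parameters}

Three is the smallest dimension in which this can happen.

\begin{theorem}\label{thm:plane}
Let $\Theta$ be a convex set of natural parameters in an exponential family of dimension $d\le2$, and let $P=P_{\theta^*}$ with $\theta^*\in\Theta$. For every $n$, every approximate MLE satisfies $\E D_H(P,P_{\hth})\le C/n$.
\end{theorem}

For arbitrary constraints and penalties, the threshold is one dimension lower. Let $d=1$, let $P=P_{\theta^*}$ belong to the family, and let $W$ be the maximal log-likelihood ratio over all natural parameters. Chernoff's bound on each side gives the classical inequality $\Pr\{W>t\}\le2e^{-t}$. Since $\rho_\theta=p_{(\theta+\theta^*)/2}/p$, identity \eqref{eq:mid} yields $\E D_B(P,P_{\hth})\le\res+2(1+\log2)/n$ for every $\Theta$ and every $\pen\ge0$.

No such bound holds for $d=2$. Take $n\ge2$, $K=\lceil e^{2n}\rceil$, $b=\log(nK)$ and $a=2b$. Give the letters $l=1,\dots,K$ probability $1/(nK)$ and statistic $\phi(l)=(a^l,-a^{2l})$. Give the remaining probability to a letter $0$ with $\phi(0)=0$, and use $p$ as carrier. For $\theta_j=b(2a^{-j},a^{-2j})$ we have $\theta_j'\phi(j)=b$, and $\theta_j'\phi(l)\le1$ for $l\ne j$. So $e^{\psi(\theta_j)}\le3$, whence $p_{\theta_j}(j)\ge1/3$ and $D_H(P,P_{\theta_j})\ge1/5$.

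With probability at least $1/e$, exactly one observation is nonzero, say $j$. The likelihood ratio of $\theta_j$ is then at least $e^b/3^n>1$. The MLE over $\{0,\theta_1,\dots,\theta_K\}$ therefore has risk at least $1/(5e)$.

\subsection{Minimax risk}

These failures belong to the likelihood and not to the estimation problem. Following \cite{baraud2017,baraud2018}, define
\[
T(\theta,\tilde\theta):=\sum_i\frac{\sqrt{p_{\tilde\theta}(X_i)}-\sqrt{p_\theta(X_i)}}{\sqrt{p_{\tilde\theta}(X_i)}+\sqrt{p_\theta(X_i)}},\qquad\text{with }0/0:=0 .
\]
A \emph{$\rho$-estimator} $\check\theta$ minimizes $\sup_{\tilde\theta}T(\theta,\tilde\theta)$ over $\theta\in\Theta$ to within $1$.

\begin{theorem}\label{thm:minimax}
For every subset $\Theta$ of an exponential family of dimension $d\ge1$, every $P$ and every $n$,
\[
\E D_H(P,P_{\check\theta})\le C\Big[\inf_{\theta\in\Theta}D_H(P,P_\theta)+\frac dn\Big].
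\]
\end{theorem}

\begin{proof}
The argument follows \cite{baraud2018}, with Lemma~\ref{lem:max} of the Appendix replacing its Vapnik--Chervonenkis bound. Fix $\bar\theta\in\Theta$. Write $s=\sqrt p$, $a=\sqrt{p_{\bar\theta}}$, $b=\sqrt{p_\theta}$, $\delta^2=D_H(P,P_{\bar\theta})$ and $\Delta_\theta^2=D_H(P_{\bar\theta},P_\theta)$. Let $t=(b-a)/(b+a)$ and $m=(a+b)/2$.

Since $\int m^2t=0$, we have $\int a^2t=\int m^2(t-2t^2+t^3)\le-\Delta_\theta^2/4$. Expanding $s=(s-a)+a$ and using $|at|\le|b-a|$ gives
\[
\E t(X)\le\delta^2+2\delta\Delta_\theta-\Delta_\theta^2/4\le9\delta^2-\Delta_\theta^2/8,\qquad\E t(X)^2\le2\delta^2+2\Delta_\theta^2 .
\]
Now $t=\tanh(u/4)$, where $u=\one_{\{r>0\}}\log(p_\theta/p_{\bar\theta})$ lies in a space of dimension at most $d+1$. Apply Lemma~\ref{lem:max} with $h(u)=\tanh(u/4)/64$ and $\Lambda=320$. Because $\Phi(y)\le y+2y^2$ for $|y|\le1$, we have $64\,\E\Phi(t/64)\le10\delta^2-\Delta_\theta^2/16$. So there is a random variable $Y$ with $\E Y\le Cd+10n\delta^2$ such that
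\[
T(\bar\theta,\theta)\le Y-n\Delta_\theta^2/16\qquad\text{for all }\theta .
\]
The definition of $\check\theta$ gives $T(\check\theta,\bar\theta)\le Y+1$. Since $T$ is antisymmetric, $n\Delta_{\check\theta}^2/16\le2Y+1$. Finally, $D_H(P,P_{\check\theta})\le2\delta^2+2\Delta_{\check\theta}^2$.
\end{proof}

This removes the factor $\log(en/d)$ from the bound of \cite{baraud2018} for exponential families. The Gaussian location family shows that $d/n$ cannot be improved when $n\ge d$. In the family of Theorem~\ref{thm:fixed}, the minimax risk is $O(1/n)$ while the worst-case risk of the MLE does not tend to zero.

\section{Adaptive modeling}\label{sec:adaptive}

Theorem~\ref{thm:main} also applies to selection among many flat models. Choose positive weights with $\sum_mw_m\le1$. Take $\alpha=1/2$, and let $L=-\kappa d_m\log B$ on $\Theta_m$.

\begin{corollary}
Suppose $4\kappa d_m\le n$ for all $m$, and $p_\theta\le Bp$ for all $\theta\in\Theta$. If
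\[
\pen(\theta)\ge\kappa d_m\log(64e^2B)+2\log(1/w_m)\qquad\text{for }\theta\in\Theta_m,
\]
then $\E D_B(P,P_{\hth})\le2\res$.
\end{corollary}

A penalty proportional to dimension, plus a codelength for the model, thus suffices for continuous parameters, with no factor $\log n$. Our method does not cover continuous models that are not unions of flat pieces. We also do not know whether every exponential family admits some penalty whose penalized MLE attains the rate of Theorem~\ref{thm:minimax}.

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Packing clipped linear functions}

The next lemma is the reason no $\log n$ appears: its bound does not involve $M$. The proof combines random sampling in the manner of Clarkson and Shor \cite{clarkson1989} with the fact that a uniform subsample controls leverage scores \cite{cohen2015}.

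\begin{lemma}\label{lem:packing}
Let $V\subseteq\R^M$ be a subspace of dimension at most $D$, where $D\ge1$. Let $\Lambda\ge1$, and let $h:\R\to[-\Lambda,\Lambda]$ be nondecreasing and $\Lambda$-Lipschitz, applied coordinatewise. Let $\sigma^2\ge2D$ and $0<\epsilon\le\sqrt D$. Suppose every $u$ in a finite set $\mathcal P\subset V$ has $\sum_x(u_x^2\wedge1)\le\sigma^2$, and the vectors $h(u)$ are pairwise more than $\epsilon$ apart in Euclidean norm. Then $|\mathcal P|\le(C\Lambda\sigma/\epsilon)^{4D}$.
\end{lemma}

\begin{proof}
For a set $S$ of coordinates, define the leverage
\[
\tau_S(x):=\sup\Big\{u_x^2:u\in V,\ \sum_{y\in S}u_y^2\le1\Big\}\in[0,\infty].
\]
For $x\in S$, these are the diagonal entries of the projection onto $V|_S$, so $\sum_{x\in S}\tau_S(x)\le D$. For every $x$ we have $\tau_S(x)\wedge1\le2\tau_{S\cup\{x\}}(x)$.

Include each coordinate in $S$ independently with probability $\pi=D/\sigma^2\le1/2$. Fix $u\in\mathcal P$ and let $B=\{x:|u_x|>1\}$, so that $|B|\le\sigma^2$. The event $S\cap B=\emptyset$ has probability at least $e^{-2D}$. Conditionally on it, $\E\sum_{x\in S}u_x^2\le D$ and
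\[
\E\sum_x(\tau_S(x)\wedge1)\le|B|+2\sum_{x\notin B}\E\tau_{S\cup\{x\}}(x)=|B|+\frac2\pi\E\sum_{x\in S}\tau_S(x)\le3\sigma^2 .
\]
By Markov's inequality, the two bounds
\[
\sum_{x\in S}u_x^2\le4D,\qquad\sum_x(\tau_S(x)\wedge1)\le12\sigma^2
\]
hold together with probability at least $e^{-2D}/2$. Averaging over $u$, we can fix one $S$ that satisfies the second bound, and satisfies the first for all $u$ in a set $\mathcal P'$ with $|\mathcal P'|\ge e^{-2D}|\mathcal P|/2$. Let $I=\{x:\tau_S(x)\le1\}$. Then $|I^c|\le12\sigma^2$.

\emph{Coordinates in $I$.} The map $u|_S\mapsto u|_I$ is linear, with squared Hilbert--Schmidt norm $\sum_{x\in I}\tau_S(x)\le12\sigma^2$. So $\mathcal P'|_I$ lies in an ellipsoid whose $D$ semi-axes, some possibly zero, satisfy $\sum a_j^2\le48D\sigma^2$. Its $\delta/2$-neighborhood lies in the ellipsoid with semi-axes $(2a_j^2+\delta^2/2)^{1/2}$. Comparing volumes, the original ellipsoid is covered by at most
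\[
\prod_j(2+8a_j^2/\delta^2)^{1/2}\le(2+384\sigma^2/\delta^2)^{D/2}
\]
balls of radius $\delta$. Taking $\delta=\epsilon/(4\Lambda)$ splits $\mathcal P'$ into at most $(C\Lambda\sigma/\epsilon)^D$ groups, on each of which $h(u)|_I$ has diameter at most $\epsilon/2$.

\emph{Coordinates in $I^c$.} Round each $h(u_x)$ down to a multiple of $\epsilon/(7\sigma)$. Since $h$ is monotone, the result is determined by which of at most $H=180\Lambda\sigma^3/\epsilon$ halfspaces of $V$ contain $u$. These halfspaces produce at most $(eH/D)^D\le(C\Lambda\sigma^3/\epsilon^3)^D$ membership patterns. For a given pattern, $h(u)|_{I^c}$ has diameter at most $\epsilon/2$.

Two distinct members of $\mathcal P'$ cannot share both a group and a pattern. Multiplying the two counts proves the lemma.
\end{proof}

\subsection{A maximal inequality}

We use a ghost sample, followed by chaining inside a Shtarkov-type integral as in \cite{opper1999,grunwald2019}.

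\begin{lemma}\label{lem:max}
Let $V$ be a linear space of measurable functions of dimension at most $D$, where $D\ge1$, and let $\Lambda\ge e$. Let $h:\R\to[-\log\Lambda,\log\Lambda]$ be nondecreasing and $\Lambda$-Lipschitz, with $|h(a)|\ge(|a|\wedge1)/\Lambda$. Put $\Phi(y):=e^y-1+y^2/\Lambda$. Then
\[
\E\exp\sup_{u\in V}\Big\{\sum_{i=1}^nh(u(X_i))-n\E\Phi(h(u(X)))\Big\}\le\Lambda^{CD}.
\]
\end{lemma}

\begin{proof}
The expression in braces is continuous in $u$, so its supremum is measurable.

\emph{Ghost sample.} Let $q=\lceil16\Lambda^3\rceil$, and draw an iid array $X_{ij}$ with $1\le i\le n$ and $0\le j\le q$. Regard column $0$ as the sample. By Jensen's inequality, we may replace $n\E\Phi$ by $1/q$ times the sum of $\Phi$ over the other columns. By exchangeability, we may then replace column $0$ in row $i$ by an independent uniform column $J_i$.

Condition on the array, and let $G$ be the set of vectors $g=(h(u(X_{ij})))_{ij}$ with $u\in V$. It suffices to bound $\E_J\sup_{g\in G}e^{Z(g)}$, where
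\[
Z(g):=\sum_iw(g_{iJ_i})-\frac1q\sum_{i,j}\Phi(g_{ij}),\qquad w(y):=y+\frac{\Phi(y)}q .
\]

\emph{A single vector.} On $|y|\le\log\Lambda$, each of $|\Phi|,|\Phi'|,|\Phi''|$ is at most $2\Lambda$. In particular, $w$ is $2$-Lipschitz there. Let
\[
F(y):=\frac q{q+1}(e^{w(y)}-1)-(e^y-1).
\]
Then $F(0)=F'(0)=0$, and with $\eta=2\Lambda/q\le1/(8\Lambda^2)$,
\[
F''(y)\le e^y\big[e^\eta((1+\eta)^2+\eta)-1\big]\le\Lambda(e^{4\eta}-1)\le1/\Lambda .
\]
Thus $F(y)\le y^2/(2\Lambda)$. Applying $\log x\le x-1$ in each row gives
\begin{equation}\label{eq:single}
\log\E_Je^{Z(g)}\le\sum_{i,j}\Big[\frac{e^{w(g_{ij})}-1}{q+1}-\frac{\Phi(g_{ij})}q\Big]\le-\frac{\|g\|^2}{2q\Lambda}.
\end{equation}

\emph{Shells.} For $s=1,2,\dots$, let $G_s:=\{g\in G:s-1\le\|g\|^2/(2q\Lambda D)<s\}$. If $h(u)\in G_s$, then $\sum_{i,j}(u(X_{ij})^2\wedge1)\le2q\Lambda^3sD$. By Lemma~\ref{lem:packing}, for each $l\ge0$ the set $G_s$ contains a net $\mathcal N_l$ of radius $\epsilon_l=2^{-l}\sqrt D$ with
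\[
|\mathcal N_l|\le N_l:=(\Lambda^Cs\,4^l)^{2D}.
\]

Fix $v\in\mathcal N_0$, and let $G(v)$ be the part of $G_s$ within $\epsilon_0$ of $v$. Let $\tilde\E$ denote expectation under the law of $J$ tilted by $e^{Z(v)}$. The $J_i$ remain independent under this law. Put $Y(g):=Z(g)-\tilde\E Z(g)$. For $g\in G_s$, Jensen's inequality and \eqref{eq:single} give
\[
\tilde\E[Z(g)-Z(v)]\le\log\E_Je^{Z(g)}-\log\E_Je^{Z(v)}\le-(s-1)D-\log\E_Je^{Z(v)}.
\]
Consequently,
\begin{equation}\label{eq:tilt}
\E_J\sup_{g\in G(v)}e^{Z(g)}\le e^{-(s-1)D}\,\tilde\E\exp\sup_{g\in G(v)}[Y(g)-Y(v)].
\end{equation}

\emph{Chaining.} Hoeffding's lemma gives $\tilde\E e^{\lambda[Y(g)-Y(g')]}\le e^{2\lambda^2\|g-g'\|^2}$. Let $M_l$ be the maximum of $Y(g)-Y(g')$ over $g\in\mathcal N_l$ and $g'\in\mathcal N_{l-1}$ with $\|g-g'\|\le3\epsilon_l$. The supremum on the right of \eqref{eq:tilt} is at most $\sum_{l\ge1}M_l$. By H\"older's inequality,
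\[
\tilde\E e^{\sum_lM_l}\le\prod_{l\ge1}\big(\tilde\E e^{2^lM_l}\big)^{2^{-l}}\le\prod_{l\ge1}\big(N_l^2e^{18D}\big)^{2^{-l}}\le(\Lambda^Cs^4)^D .
\]
Summing \eqref{eq:tilt} over $v$ and $s$ gives at most $\Lambda^{CD}\sum_s(s^6e^{1-s})^D\le\Lambda^{CD}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kraft}}

For an integer $T\ge1$, let $g$ be $\log\rho$ clipped to $[-T,T]$. We can write $g=h(u)$, with $u$ in a fixed space of dimension at most $4d$. In case (i), $h$ is the clipping map and the space is $\one_SV+\R\one_{S^c}$. In case (ii), $u=\rho^2-1$, and $h(a)$ is $\frac12\log(1+a)$ clipped to $[-T,T]$, with $h(a)=-T$ for $a\le-1$. In both cases Lemma~\ref{lem:max} applies with $\Lambda=e^{2T}$.

Since $(1-e^{-1/2})^{-2}<7$, we have the pointwise bounds
\begin{equation}\label{eq:clip}
e^g-\rho\le7e^{-T}(\sqrt\rho-1)^2,\qquad g^2\le7T^2(\sqrt\rho-1)^2 .
\end{equation}
Together with $\E\rho\le1$ and $T^2\le e^T$, they give $\E\Phi(g)\le14e^{-T}\E(\sqrt\rho-1)^2$. Let $T_0=\lceil\log(14/\alpha)\rceil\ge3$. For each $T\ge T_0$, Lemma~\ref{lem:max} provides $W_T$ with $\E e^{W_T}\le e^{C_1dT}$, for a universal integer $C_1\ge1$, such that
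\begin{equation}\label{eq:level}
\sum_i\big(\log\rho(X_i)\wedge T\big)\le W_T+\alpha n\E(\sqrt\rho-1)^2\qquad\text{for all }\rho\in\mathcal Q .
\end{equation}

Set $\kappa=5C_1$ and $k=\kappa d$. Given $\rho$, let $T\ge T_0$ be the least integer that is exceeded by at most $k$ of the values $\log\rho(X_i)$. If $T>T_0$, the $k$ largest values all exceed $T-1$. Hence in either case
\[
\Omega_k(\rho)\ge\sum_i(\log\rho(X_i)-T)_++k(T-1)\one\{T>T_0\}.
\]
Combined with \eqref{eq:level}, this proves the claimed inequality with
\[
e^U:=e^{W_{T_0}}+\sum_{T>T_0}e^{W_T-k(T-1)}.
\]
Finally, $\E e^U\le e^{C_1dT_0}+1\le2(14e/\alpha)^{C_1d}\le(e/\alpha)^{\kappa d}$.\qed

\subsection{Bounding the overfit}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We use the shrinking argument familiar from universal portfolios \cite{blum1999}. A version of it also appears in \cite{compton2026}.

After discarding a null set, we may assume that the coordinates of $\phi$ are linearly independent modulo null sets. Let $K_j$ be the set of all $\theta$ for which $r+\theta'\phi$ is a density with $nD_H(P,P_\theta)\le j$. It is convex and bounded. When it is nonempty, let $\pi_j$ be the uniform law on it within its affine hull.

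For $\theta\in K_j$, the set $(\theta+K_j)/2\subseteq K_j$ has $\pi_j$-measure at least $2^{-d}$, and each of its members has density at least $p_\theta/2$. Therefore
\[
\sup_{\theta\in K_j}\prod_i\Big(1\vee\frac{p_\theta(X_i)}{64p(X_i)}\Big)\le2^d\int\prod_i\Big(1\vee\frac{p_\vartheta(X_i)}{32p(X_i)}\Big)\,d\pi_j(\vartheta).
\]
Since $1\vee(y/32)\le1+(\sqrt y-1)^2/8$, the right side has expectation at most $2^de^{j/8}$. Summing over the possible values $j=1\vee\lceil nD_H(P,P_{\hth})\rceil$ gives
\[
\E\exp\Big\{\Omega_k(\hth)-k\log64-\tfrac n4D_H(P,P_{\hth})\Big\}\le2^d\sum_{j\ge1}e^{j/8-(j-1)/4}\le10\cdot2^d .
\]
Apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alphabet}]
Let $n_x$ be the count of the letter $x$. Put $\mu_x=np(x)$, $e_x=n(\sqrt{p_{\hth}(x)}-\sqrt{p(x)})^2$ and $s=2+N/k$. For an observed letter,
\[
\frac{p_{\hth}(x)}{p(x)}\le4\Big(1\vee\frac{e_x}{\mu_x}\Big),\qquad\frac{e_x}{\mu_x}=4s\cdot\frac{e_x}{4n_x}\cdot\frac{n_x}{s\mu_x}.
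\]
Taking logarithms and using $\sum_xe_x=nD_H(P,P_{\hth})$, we get
\[
\Omega_k(\hth)\le k\log(16s)+\tfrac n4D_H(P,P_{\hth})+\sum_{x:\,\mu_x>0}n_x\Big(\frac{n_x}{s\mu_x}-1\Big)_+ .
\]
By size-biasing, the $x$th summand has mean $s^{-1}\E(1+n_x'-s\mu_x)_+$, where $n_x'$ is binomial with parameters $n-1$ and $p(x)$. Moreover,
\[
\E(n_x'-2\mu_x)_+\le\frac{\operatorname{Var}(n_x')}{4\mu_x}\le\frac14 .
\]
The last sum therefore has mean at most $5N/(4s)\le5k/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

For $n\ge6$, let $\{Q_{n,\xi}:\xi\in\R^3\}$ be the family of Lemma~\ref{lem:block} with $J=1$, $b=n/6$ and $K=\lceil e^{10n}\rceil$. Denote its alphabet by $\mathcal X_n$ and its statistic by $\phi_n$. Choose $R_n$ so that, for each of the finitely many samples of size $n$, restricting to $\|\xi\|\le R_n$ lowers the supremum of the log-likelihood by at most $1/2$. Let $B_n$ bound $\|\phi_m\|$ for all $m\le n$.

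Choose positive numbers $\tau_n,\lambda_n$ with $\tau_n+1\le\lambda_n-R_n$ and $\lambda_n+R_n\le\tau_{n+1}-1$. Put $\theta_n=(\lambda_n,0,0)$ and $\Delta_n=3B_n\lambda_n+2n$. On the disjoint union of the alphabets, define an exponential family by
\[
p_\theta(x)\ \propto\ q_{m,0}(x)\exp\Big\{(\theta-\theta_m)'\phi_m(x)+\sum_{j=6}^m\Delta_j(\theta^{(1)}-\tau_j)\Big\},\qquad x\in\mathcal X_m,
\]
where $\theta^{(1)}$ is the first coordinate. For fixed $\theta$, the unnormalized mass of $\mathcal X_m$ is $O(e^{-2m})$, so the natural parameter space is $\R^3$. Conditionally on $\mathcal X_n$, the law $P_\theta$ is $Q_{n,\theta-\theta_n}$.

Suppose $\|\theta-\theta_n\|\le R_n$ and $m\ne n$, and put $M=m\vee n$. Then
\[
\frac{P_\theta(\mathcal X_m)}{P_\theta(\mathcal X_n)}\le\exp\{-\Delta_M+B_m\|\theta-\theta_m\|+B_nR_n\}\le e^{-2M}.
\]
Hence $P_\theta(\mathcal X_n^c)\le(n+1)e^{-2n}$.

Now consider a sample of size $n$ that lies in $\mathcal X_n$. The log-likelihood of $P_\theta$ never exceeds that of $Q_{n,\theta-\theta_n}$, and is within $1/2$ of it when $\|\theta-\theta_n\|\le R_n$. Thus $\hth-\theta_n$ is within $2$ of maximizing the log-likelihood in the $n$th family. If the block is hit, Lemma~\ref{lem:block} gives
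\[
D_H(Q_{n,0},P_{\hth})\ge D_H(Q_{n,0},Q_{n,\hth-\theta_n})\ge1/150 .
\]
Under $P_{\theta_n}$, this event has probability at least $1/13-o(1)$. Since $D_H(Q_{n,0},P_{\theta_n})\to0$, the triangle inequality finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:plane}}

Reparametrize so that $\theta^*=0$ and $r=p$, and take $d=2$. Write $f_\theta=\log(p_\theta/p)$ and $\ell(\theta)=\sum_if_\theta(X_i)$, and put $k=2\kappa$. Since $D_H\le2$, it suffices to show that
\[
\Pr\{nD_H(P,P_{\hth})\ge s\}\le Ce^{-cs}\qquad\text{for }s_0\le s\le n,
\]
where $s_0$ is a large universal constant. We first show that a large loss forces an observation into one of certain fixed sets $B_j$. We then show that in the plane these sets are improbable.

\emph{Reduction to one observation.} Apply Lemma~\ref{lem:kraft} to the functions $e^{f_\theta}$ with $\alpha=1/200$. Outside an event of probability at most $Ce^{-s/200}$, we have $U\le s/200$. Assume this, and assume $nD_H(P,P_{\hth})\ge s$.

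Let $\theta$ be the first point on the segment from $0$ to $\hth$ at which $nD_H(P,P_\theta)=s$. Put $f=f_\theta$, $M=0\vee\max_if(X_i)$ and $\gamma(\lambda)=-n\log\E e^{\lambda f(X)}$. For $0\le\lambda\le1$, H\"older's inequality gives $\E e^{\lambda f}\ge A(P,P_\theta)^2\ge1/4$, so $f_{\lambda\theta}\le\lambda f+\log4$. Lemma~\ref{lem:kraft} and the concavity of $\ell$ now give
\begin{equation}\label{eq:ray}
\ell(\lambda\theta)=\lambda\ell(\theta)+\gamma(\lambda)\le\min\{\lambda kM+s/50,\ \ell(\theta)+1\}.
\end{equation}
Since $\gamma(1/2)\ge s/2$, the choice $\lambda=1/2$ yields $\ell(\theta)\ge s-2$. The choice $\lambda=1$ then yields $kM\ge s/2$ and $\ell(\theta)\le2kM$. For $t\ge4$, it follows from \eqref{eq:ray} that
\[
\gamma(1/t)\le kM/t+s/50,\qquad\gamma(1-1/t)\le2kM/t+1 .
\]
On the other hand, $\gamma(\lambda)\ge n\E[\lambda e^f+1-\lambda-e^{\lambda f}]$, and the integrand is nonnegative. It is at least $(1+e^f)/3$ on $\{f<-t\}$ when $\lambda=1/t$, and on $\{f>t\}$ when $\lambda=1-1/t$. Let $j=\lceil M\rceil-1\ge M/2\ge s/(4k)$ and $t=t_j:=360kj/s$. Then
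\begin{equation}\label{eq:tails}
n\E\big[(1+e^f)\one\{|f|>t_j\}\big]\le9kM/t_j+3s/50+3\le s/8 .
\end{equation}

For each integer $j\ge s/(4k)$, let $\mathcal F_j$ consist of all $f_\theta$ with $nD_H(P,P_\theta)=s$ for which the left side of \eqref{eq:tails} is at most $s/8$. Let $B_j:=\bigcup_{f\in\mathcal F_j}\{f>j\}$. We have shown that some observation lies in some $B_j$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
nP(B_j)\le Cs\,e^{-j/4}.
\end{equation}
Fix $j$ and $t=t_j$, noting that $4\le t\le j/100$. Replacing $\mathcal F_j$ by a countable subset that is dense in the coefficients $(\theta,\psi(\theta))$ leaves $B_j$ unchanged.

\emph{Reference pairs.} Let $X,X'$ be independent draws from $P$, and let $w=\phi(X)-\phi(X')$. For $f=f_\theta\in\mathcal F_j$,
\[
\E\big(e^{f(X)/2}-e^{f(X')/2}\big)^2=2-2A(P,P_\theta)^2\ge s/n .
\]
By \eqref{eq:tails}, pairs with $|f(X)|\vee|f(X')|>t$ contribute at most $s/(4n)$. On the other pairs, the square is at most $e^t(\theta'w)^2/4$. Thus
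\begin{equation}\label{eq:pairs}
\E\big[(\theta'w)^2\one\{|f(X)|\vee|f(X')|\le t\}\big]\ge3e^{-t}s/n .
\end{equation}
Also, \eqref{eq:clip} with $T=1$ gives $\E[(\theta'w)^2\wedge1]\le28s/n$.

Let $S(w):=\sup_{f_\theta\in\mathcal F_j}[(\theta'w)^2\wedge1]$. We claim that $\E S(w)\le448s/n$. Draw iid copies $w_0,\dots,w_m$ of $w$, with $m=\lfloor n/(56s)\rfloor$. For each $f_\theta\in\mathcal F_j$, Markov's inequality shows that $\sum_{i=1}^m(\theta'w_i)^2<1$ with probability at least $1/2$. On that event, the leverage of $w_0$ among $w_0,\dots,w_m$ is at least $[(\theta'w_0)^2\wedge1]/2$. Its conditional mean given $w_0$ is therefore at least $S(w_0)/4$. By symmetry its mean is at most $2/(m+1)$, which proves the claim.

\emph{Reduction to a line.} Condition on $X,X'$. For $a\in\{\pm2^i:i\in\mathbb Z\}$, let $B^a$ be the union of $\{f_\theta>j\}$ over those $f_\theta\in\mathcal F_j$ with
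\[
|f_\theta(X)|\vee|f_\theta(X')|\le t\qquad\text{and}\qquad\theta'w/a\in[1,2).
\]
For such a $\theta$, the point $\vartheta=a\theta/(\theta'w)$ lies on the line $\{\vartheta'w=a\}$. The set
\[
H_\vartheta:=\big\{x:\vartheta'(\phi(x)-\phi(X'))\ge(j-t)/2\big\}
\]
contains $\{f_\theta>j\}$ and is contained in $\{f_\theta\ge(j-3t)/2\}$. Since $P\{f_\theta\ge y\}\le4e^{-y}s/n$ for $y\ge\log4$, it has probability at most $4e^{-(j-3t)/2}s/n$.

For finitely many collinear $\vartheta$, the union of the $H_\vartheta$ equals the union for the two extreme points. This is the step that needs $d\le2$. Passing to the limit gives
\[
P(B^a)\le8e^{-(j-3t)/2}s/n .
\]
If $B^a$ is nonempty, then $|a|\le2t$ and $a^2\wedge1\le S(w)$, so $a^2\le4t^2S(w)$. The sum of $a^2$ over all such $a$ is at most $11t^2S(w)$.

For $x\in B_j$, apply \eqref{eq:pairs} to some $f\in\mathcal F_j$ with $f(x)>j$. This gives
\[
3e^{-t}s/n\le\E\sum_a4a^2\one\{x\in B^a\}.
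\]
Integrating over $x\in B_j$ with respect to $P$, and using the bounds on $P(B^a)$ and $\E S(w)$, we obtain $nP(B_j)\le Cs\,t^2e^{5t/2-j/2}$. Since $t\le j/100$, this implies \eqref{eq:goal}.\qed

\end{document}
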